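# Percolation and self-avoiding-walk bounds for triangular and honeycomb permutation models

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous bounds on the critical bond dimension of random tensor networks, whose replica description is the symmetric-group permutation model. Star-triangle duality predicts that qubit bonds give a volume law on the triangular lattice and an area law on the honeycomb lattice. We prove both statements at replica number $Q=1$, which is the Born-rule ensemble. At $Q=1$ we prove the volume law for every integer bond dimension above the duality estimate, namely $D\ge2,3,4$ on the triangular, square and honeycomb lattices. In the quenched limit $Q=0$ we prove it for $D\ge3,6,11$, respectively. The qubit case at $Q=0$ remains open.

## 1. Introduction

Duality locates a critical point once a single transition is assumed [1], whereas a proof that a given coupling lies in a given phase usually comes from an inequality. For the Ising model, the classical tools are the Peierls argument [2], Fisher's bound on correlations by self-avoiding walks [3], and the comparison with percolation through the random-cluster representation [4].

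The two approaches coexist in disordered systems. Duality combined with the star-triangle transformation gives accurate estimates of spin-glass multicritical points [5]. Rigorous bounds for related inference problems follow from information percolation, in which a noisy bond is compared with a randomly erased one [6, 7].

Random tensor networks lead to a spin model whose variables are permutations of $Q$ replicas [8, 9]. Independent tensors correspond to $Q\to0$, and tensors produced by quantum measurements correspond to $Q\to1$ [10, 11]. Extending his square-lattice analysis [12], Ohzeki [13] estimated the critical bond dimensions at $Q\to0$ to be $1.475662$ on the triangular lattice and $2.634929$ on the honeycomb lattice. He concluded that qubit networks on the two lattices belong to different phases. Matsuo and Ohzeki [14] continued the duality equations to all $Q\ge0$ and supported them by extrapolating tensor-renormalization data from $Q=2,3,4$. These predictions rest on a scalar duality condition or on a replica extrapolation, and neither has a known error bound.

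The closest rigorous work is that of McGinley, Ho and Malz [15]. They proved extensive entanglement in the Born ensemble at constant bond dimension by a domain-wall expansion, which requires $D\ge7$ on the square lattice. We lower this value to $3$, reach qubits on the triangular lattice, and prove the opposite phase for qubits on the honeycomb lattice. We also obtain explicit bounds at $Q=0$.

We first define the model for real $Q$. We then recall the duality estimates and state four local inequalities, whose Gaussian derivations are placed in the appendices. These are applied to the honeycomb lattice, the triangular lattice and the quenched limit. The bounds are compared with the estimates at the end.

## 2. Model

A network $G$ is a finite graph without self-loops in which some edge ends are left free. Free ends are called legs. Every edge carries $\mathbb C^D$, with $D$ a positive integer, and an edge with two free ends is a maximally entangled pair. Every vertex carries an independent tensor with independent standard complex Gaussian entries. Contraction gives a vector $\Psi$ on the legs, which is nonzero almost surely.

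For real $Q\ge0$ and a function $F$ of the normalized state, define

$$
\langle F\rangle_Q=\frac{\mathbb E\,[\|\Psi\|^{2Q}F]}{\mathbb E\,\|\Psi\|^{2Q}} .\tag{1}
$$

For a set $A$ of legs with reduced state $\rho_A$, we write

$$
P_G(A)=\langle\operatorname{Tr}\rho_A^2\rangle_Q,\qquad L_G(A)=1-P_G(A),\qquad S_G(A)=-\langle\operatorname{Tr}\rho_A\log\rho_A\rangle_Q .\tag{2}
$$

For positive integer $Q$, Wick's theorem gives the permutation model

$$
\mathbb E\,\|\Psi\|^{2Q}=\sum_{\{\sigma_i\in S_Q\}}\prod_{\langle ij\rangle}D^{C(\sigma_i\sigma_j^{-1})},\tag{3}
$$

where $C$ counts cycles and the legs carry the identity. For $Q\ge2$, $-\log P_G(A)$ is the free-energy cost of putting a transposition on $A$. Equation (1) defines the same quantity at $Q=0$ and $Q=1$ without any extrapolation.

The ensemble of Ref. [13] is $Q=0$. The ensemble $Q=1$ is prepared by placing a maximally entangled pair on each edge and measuring each vertex in a Haar-random basis.

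To define a lattice domain, take a simple closed path $\Gamma$ on the dual lattice and keep the vertices inside it. The edges crossed by $\Gamma$ end in legs. Two dual vertices $x,y\in\Gamma$ divide the legs into arcs $A$ and $B$. Let $\ell$ be the dual-lattice distance between $x$ and $y$. For a straight arc, $\ell$ is proportional to $|A|$.

We say that the *volume law* holds if

$$
P_G(A)\le K e^{-c\ell}\tag{4}
$$

with $K,c>0$ independent of $\Gamma,x,y$. The entropy of $\rho_A$ is at least $-\log\operatorname{Tr}\rho_A^2$. Hence Eq. (4) gives $S_G(A)\ge c\ell-\log K$, and the entropy exceeds $c\ell/2$ with probability at least $1-Ke^{-c\ell/2}$.

Let $D_*(Q)$ be the least integer such that the volume law holds for all $D\ge D_*(Q)$. Since $D=1$ gives a product state, $D_*\ge2$.

## 3. Star-triangle Estimates and Local Inequalities

With $\mathcal Z_Q(a)=\Gamma(a+Q)/\Gamma(a)$, the duality conditions of Ref. [13] are

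$$
\mathcal Z_Q(D_{\rm hex}^3)=\frac{\mathcal Z_Q(D_{\rm hex})^3}{\Gamma(Q+1)},\qquad
(D_{\rm tri}D_{\rm hex})^Q=\frac{\mathcal Z_Q(D_{\rm tri})\,\mathcal Z_Q(D_{\rm hex})}{\Gamma(Q+1)} .\tag{5}
$$

Their derivatives at $Q=0$ give the values quoted in the introduction. Their derivatives at $Q=1$ give $D_{\rm tri}=1.625734$ and $D_{\rm hex}=3.257056$ [14]. In both limits, $D=2$ is predicted to separate the two lattices.

In place of Eq. (5), we use inequalities between a network and smaller networks. There are three operations.

- Deletion $G\setminus e$ sets the dimension of the edge $e$ to one. Deleting a leg means deleting its edge.
- Removal $G^v$ takes away the tensor at $v$, so that the edge ends at $v$ become new legs.
- Contraction of a leg $a$ at $v$ is $G/a=(G\setminus a)^v$.

Two facts are specific to $Q=1$.

**(i)** A standard Gaussian vector satisfies $\mathbb E\,gg^\dagger=1$. Contraction with $g$ is therefore a quantum measurement, which we call the Gaussian measurement; it produces the Scrooge ensemble [16]. In particular, the tensors other than the one at $v$ have the same marginal law in $G$, $G\setminus a$ and $G/a$.

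**(ii)** Measuring a leg $a$, in a fixed basis or by the Gaussian measurement, gives the $Q=1$ ensemble of $G\setminus a$. Indeed, contracting one index of a Gaussian tensor with a unit vector leaves a standard Gaussian tensor. If the edge of $a$ has two free ends, the other end is left in a pure state and affects no entropy.

**Lemma 1.** Let $Q=1$, let $a$ be a leg at a vertex, and let $w$ be the set of new legs in $G/a$. Then

$$
L_G(a)\le\Bigl(1-\frac1D\Bigr)L_{G/a}(w).\tag{6}
$$

**Lemma 2.** Let $Q=1$. For legs $a,b$ on distinct edges,

$$
L_G(ab)\le L_{G\setminus b}(a)+L_{G\setminus a}(b).\tag{7}
$$

**Lemma 3.** Let $Q=1$, partition the legs into $A$ and $B$, and let $a\in A$ be a leg at a vertex. Then

$$
P_G(B)\le(1-p_D)\,P_{G\setminus a}(B)+p_D\,P_{G/a}(B),\qquad p_D=\frac{2D-2}{2D+1}.\tag{8}
$$

**Lemma 4.** Let $0\le Q\le1$ and partition the legs into $A$ and $B$. If the vertex $v$ carries $k$ legs and $n=D^k\ge3$, then

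$$
P_G(A)\le\kappa_n\bigl[P_{G^v}(A)+P_{G^v}(B)\bigr],\qquad \kappa_n=\frac{n^2}{(n-1)(n-2)} .\tag{9}
$$

Lemmas 1 and 2 are proved in Appendix A, Lemma 3 in Appendix B, and Lemma 4 in Appendix C.

A single vertex with two qubit legs provides a check. It gives a Haar-random two-qubit state, whose mean purity is $4/5$. The right-hand side of Eq. (8) is $\frac35\cdot1+\frac25\cdot\frac12=\frac45$, so $p_2=2/5$ cannot be increased.

## 4. Application to the Lattice Models

### 4.1 Honeycomb lattice

Throughout this subsection $Q=1$. Recursions for the entanglement of one leg are known on trees [17]. Lemma 2 allows such a recursion in the presence of cycles, and gives an analogue of Fisher's bound [3].

**Theorem 1.** If every vertex of $G$ has degree at most three, then

$$
L_G(a)\le\sum_\omega\Bigl(1-\frac1D\Bigr)^{|\omega|},\tag{10}
$$

where $\omega$ runs over self-avoiding paths from the leg $a$ to another leg, and $|\omega|$ is the number of vertices visited.

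On the honeycomb lattice with $D=2$, let $\Gamma$ be a regular hexagon with sides along the dual lattice directions. Then $S_G(A)$ is bounded by a constant independent of the hexagon and of the arc $A$.

*Proof.* We prove Eq. (10) by induction on the number of vertices. If the edge of $a$ has two free ends, the right-hand side is one and the bound holds. Otherwise $a$ is at a vertex $v$. If $G/a$ has two new legs $b,c$, Lemmas 1 and 2 give

$$
L_G(a)\le\Bigl(1-\frac1D\Bigr)\bigl[L_{(G/a)\setminus c}(b)+L_{(G/a)\setminus b}(c)\bigr].
$$

Apply the induction hypothesis to both terms. The resulting paths avoid $v$, and prefixing $v$ turns them into distinct self-avoiding paths from $a$ in $G$. With one new leg, Lemma 1 alone suffices. With none, $L_G(a)=0$. This proves Eq. (10).

For the area law, we delete a cut one edge at a time. Let $H$ be the honeycomb network with some edges already deleted, and let $e$ be an internal edge. Let $H_e$ be obtained by cutting $e$ into two legs $a,b$.

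A Bell measurement of $a,b$ gives the ensemble of $H$, because the Pauli matrix labelling the outcome can be absorbed into a Gaussian tensor. Concavity of the entropy gives $S_H(A)\le S_{H_e}(A)$.

Measuring $a,b$ separately in a fixed basis gives the ensemble of $H\setminus e$. The mean decrease in the entropy of $A$ is the Holevo quantity of the conditional states on $A$. By monotonicity under partial trace, it is at most the Holevo quantity on $AB$. The conditional states on $AB$ are pure, so the latter equals the entropy of $AB$, which is that of $ab$. Hence

$$
S_H(A)\le S_{H\setminus e}(A)+S_{H_e}(ab).\tag{11}
$$

For a state with four eigenvalues $\lambda_i$, the inequality $\log(1/\lambda)\le(1-\lambda)/\sqrt\lambda$ and Cauchy–Schwarz give

$$
-\sum_i\lambda_i\log\lambda_i\le\sum_i\sqrt{\lambda_i}\,(1-\lambda_i)\le\Bigl[3\Bigl(1-\sum_i\lambda_i^2\Bigr)\Bigr]^{1/2}.
$$

By Jensen's inequality, $S_{H_e}(ab)\le[3L_{H_e}(ab)]^{1/2}$.

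The connective constant of the honeycomb lattice is $\sqrt{2+\sqrt2}<1.9$ [18]. The number of self-avoiding paths that start from a given half-edge and visit $m$ vertices is therefore at most $K_0(1.9)^m$ for some constant $K_0$. Suppose that every path from $e$ to an original leg visits at least $k$ vertices. Then Lemma 2 and Eq. (10) give

$$
L_{H_e}(ab)\le2\sum_{m\ge k}K_0(0.95)^m=40K_0(0.95)^k ,\tag{12}
$$

whichever edges were deleted earlier.

Join $x$ and $y$ to the center of the hexagon by shortest dual paths. The $k$-th edge of either path has an endpoint at dual distance $k$ from $\Gamma$. Each honeycomb vertex is a dual triangle, so a path from the crossed edge to a leg visits at least $k$ vertices. Deleting all crossed edges disconnects $A$ from $B$ and leaves zero entropy. Summing Eq. (11) gives

$$
S_G(A)\le2\sum_{k\ge1}\bigl[120K_0(0.95)^k\bigr]^{1/2}<\infty .\tag{13}
$$

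∎

### 4.2 Triangular lattice

We keep $Q=1$. The ordered phase follows from a comparison with percolation that holds on every graph. The idea of comparing bonds one at a time through a $\chi^2$-type contraction comes from classical information percolation [6, 7]. Lemma 3 supplies the contraction needed here.

Occupy each edge independently with probability $p$, including the edges with free ends. Let $N_G$ be the least number of occupied edges whose removal leaves no occupied path from $A$ to $B$.

**Theorem 2.** For every network and every partition of its legs into $A$ and $B$,

$$
P_G(A)\le\mathbb E_{p_D}\bigl[D^{-N_G}\bigr].\tag{14}
$$

The volume law holds for $D\ge2$ on the triangular lattice, $D\ge3$ on the square lattice, and $D\ge4$ on the honeycomb lattice.

*Proof.* The state is pure, so $P_G(A)=P_G(B)$. We use induction on the number of edge ends attached to vertices.

Suppose first that no leg of $A$ is at a vertex. Then $P_G(A)=D^{-m}$, where $m$ is the number of edges joining $A$ directly to $B$. Since $N_G\le m$, Eq. (14) holds.

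Otherwise choose a leg $a\in A$ at a vertex $v$. Apply Lemma 3, assigning the new legs of $G/a$ to $A$. The induction hypothesis gives

$$
P_G(A)\le(1-p_D)\,\mathbb E_{p_D}\bigl[D^{-N_{G\setminus a}}\bigr]+p_D\,\mathbb E_{p_D}\bigl[D^{-N_{G/a}}\bigr].
$$

If the edge of $a$ is vacant, then $N_G=N_{G\setminus a}$. If it is occupied, then $N_G\le N_{G/a}$. Indeed, a path from $A$ to $B$ in $G$ either avoids $v$ or, after its last visit to $v$, is a path from a new leg in $G/a$. This proves Eq. (14).

We now use two results on bond percolation. First, the thresholds are [19, 20]

$$
p_c^{\rm tri}=2\sin\frac\pi{18}=0.3472\ldots,\qquad p_c^{\rm sq}=\frac12,\qquad p_c^{\rm hex}=1-p_c^{\rm tri}=0.6527\ldots .
$$

Second, below the threshold, the probability that two vertices are connected decays exponentially with their distance [21]. The function $p_D$ is increasing, and

$$
p_2=\frac25>p_c^{\rm tri},\qquad p_3=\frac47>p_c^{\rm sq},\qquad p_4=\frac23>p_c^{\rm hex}.\tag{15}
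$$

In each case of the theorem we can therefore choose $0<\theta\le1/D$ with $p'=p_D(1-\theta)>p_c$.

Following the thinning argument of Ref. [22], vacate each occupied edge independently with probability $\theta$. A given minimal cut is then entirely vacated with probability $\theta^{N_G}$. If $A$ and $B$ are disconnected, a dual path crossing only vacant edges joins $x$ to $y$. The dual percolation has parameter $1-p'$ and is subcritical, so

$$
\mathbb E_{p_D}\bigl[\theta^{N_G}\bigr]\le\mathbb P_{p'}(A\not\leftrightarrow B)\le e^{-c'\ell}
$$

for some $c'>0$. With $\beta=\log D/\log(1/\theta)\in(0,1]$, Jensen's inequality gives

$$
P_G(A)\le\mathbb E_{p_D}\bigl[\theta^{\beta N_G}\bigr]\le e^{-\beta c'\ell}.\tag{16}
$$

∎

### 4.3 Quenched limit

Fact (i) fails at $Q=0$, but Lemma 4 still applies. Each use of it costs a factor $\kappa_n>1$, so we apply it only along one domain wall. The restriction to a single wall is in the spirit of Refs. [2, 15].

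For $D\ge3$, define the increasing sequence

$$
w_0=1,\qquad w_1=2\kappa_{D^2},\qquad w_j=\kappa_D(1+w_{j-1})\quad(j\ge2).\tag{17}
$$

**Theorem 3.** Let $0\le Q\le1$ and $D\ge3$. Let $f=3,4,6$ be the number of sides of a face of the triangular, square or honeycomb lattice. Then

$$
P_G(A)\le\frac{w_{f-1}}{w_{f-2}}\Bigl(\frac{w_{f-2}}{D}\Bigr)^{\ell}.\tag{18}
$$

The volume law holds for $D\ge3$, $D\ge6$ and $D\ge11$, respectively.

*Proof.* To color a vertex $A$ or $B$ means to remove its tensor and assign the new legs to that side. Lemma 4 bounds the mean purity by $\kappa_n$ times the sum over the two colors of a vertex. An edge whose ends have different colors is a maximally entangled pair between the two sides. A partial coloring with $m$ such edges therefore has purity at most $D^{-m}$.

Collect the legs of each arc into a terminal vertex of the corresponding color. Join the two terminals by an auxiliary edge outside $\Gamma$. The faces of this plane graph are the dual vertices on or inside $\Gamma$, and the auxiliary edge separates the faces $x$ and $y$. Orient all faces in the same sense, so that the auxiliary edge runs from $B$ to $A$ in the face $x$.

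We explore a wall, entering $x$ through the auxiliary edge. In one step, move around the current face from the entry edge. Apply Lemma 4 to each uncolored vertex encountered, and stop at the first vertex of color $B$. The last edge runs from $A$ to $B$, and we cross it into the next face.

Suppose that $j$ uncolored vertices precede the first vertex already colored $B$. Each has a colored predecessor when it is reached, so it costs at most $\kappa_D$. Coloring it $B$ ends the step, and coloring it $A$ reduces $j$ by one. The last of them also has a colored successor, so it costs at most $\kappa_{D^2}$, and either color ends the step. The total weight of the branches of this step is thus at most $w_j$.

A face on $\Gamma$ has at most $f-1$ nonterminal vertices, so $j\le f-1$ in the first step. In later steps $j\le f-2$. Indeed, the entry edge accounts for two colored vertices of an interior face, and for at least one colored nonterminal vertex of a face on $\Gamma$.

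The wall cannot reach $y$ in fewer than $\ell$ steps. It also cannot repeat an edge during these steps. The colors fix the direction in which an edge is crossed, and an exit edge determines its entry edge, by going backwards along the run of $A$ vertices. A repetition would therefore trace back to a second crossing of the auxiliary edge, which is possible only from $y$.

After $\ell$ steps, every branch has at least $\ell$ edges with differently colored ends. The total weight of the branches is at most $w_{f-1}w_{f-2}^{\ell-1}$. This proves Eq. (18).

Substitution in Eq. (17) gives

$$
w_1=\tfrac{81}{28}<3\quad(D=3),\qquad w_2<5.73\quad(D=6),\qquad w_4<10.57\quad(D=11).\tag{19}
$$

No $w_j$ increases with $D$, so $w_{f-2}<D$ also holds for all larger $D$. ∎

## 5. Results and Discussion

Table 1 compares the theorems with the duality estimates. Duality predicts that $D_*$ is the first integer above the estimate.

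| Lattice | Duality, $Q=1$ | Proved, $Q=1$ | Duality, $Q=0$ | Proved, $Q=0$ |
|---|---|---|---|---|
| Triangular | 1.625734 | $D_*=2$ | 1.475662 | $2\le D_*\le3$ |
| Square | 2.188599 | $2\le D_*\le3$ | 1.882008 | $2\le D_*\le6$ |
| Honeycomb | 3.257056 | $3\le D_*\le4$ | 2.634929 | $2\le D_*\le11$ |

*Table 1. Bounds on the integer critical bond dimension. The duality values are from Refs. [12–14].*

At $Q=1$, all three upper bounds equal the duality predictions. For qubit networks prepared from Bell pairs by local random measurements, the triangular lattice has extensive boundary entanglement, while the honeycomb lattice has bounded entanglement. This is the distinction proposed in Ref. [13], established in the ensemble that needs no postselection. Only two integer cases on these lattices remain undecided at $Q=1$: the square lattice at $D=2$ and the honeycomb lattice at $D=3$. Both lie slightly below the estimated critical points.

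Equation (14) does not require planarity. It implies

$$
L_G(A)\ge\Bigl(1-\frac1D\Bigr)\mathbb P_{p_D}(A\leftrightarrow B).
$$

Qubit networks therefore have long-range entanglement wherever bond percolation at $p=2/5$ has long-range connections.

At $Q=0$, the limit for which the estimates of Ref. [13] were made, the results are less complete. Theorem 3 confirms the triangular prediction for every $D\ge3$, but we have not decided $D=2$ on any of the three lattices. The obstruction is that the mean conditional state at $Q=0$ need not equal the state before the measurement, and Appendix B uses this equality. Our arguments also require integer $D$, so they do not test the decimal digits of the duality estimates.

## 6. Conclusion

We have bounded the critical bond dimensions of permutation models by inequalities that hold on every finite network. In the Born ensemble, a comparison with percolation proves the volume law at every integer bond dimension for which duality predicts it on the three lattices. A comparison with self-avoiding walks proves the area law for honeycomb qubits. In the quenched ensemble, a domain-wall exploration gives explicit bounds and leaves only $D=2$ undecided on the triangular lattice.

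The main remaining problem is the qubit case at $Q=0$. On the triangular lattice, it would follow from Theorem 2 if the mean purity could be shown to increase with $Q$.

## Appendix A. Gaussian identities

Let $a$ be a leg at $v$, and fix all tensors except the one at $v$. Let $\phi$ be the normalized state of $G/a$, and let $\rho$ be its reduced state on the new legs. We work on the support of $\rho$.

The tensor at $v$ consists of $n$ independent standard Gaussian vectors $g_k$, where $n=D$ for $G$ and $n=1$ for $G\setminus a$. Put

$$
W=\sum_{k=1}^ng_kg_k^\dagger,\qquad Z=\operatorname{Tr}\rho W .
$$

The conditional Born weight is $Z/n$. By fact (i), it suffices to prove Lemmas 1 and 3 for each fixed $\phi$.

For $t\ge0$, define

$$
M=(1+t\rho)^{-1},\qquad X=\rho M,\qquad \tau=\operatorname{Tr}X,\qquad \tau_j=\operatorname{Tr}X^j,\qquad u=\det M .
$$

With a prime denoting $d/dt$, we have $X'=-X^2$, $\tau'=-\tau_2$ and $u'=-\tau u$. The function $u$ decreases from one to zero. Writing $Z^{-1}=\int_0^\infty e^{-tZ}dt$ gives, for $F\ge0$,

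$$
\mathbb E\,[F/Z]=\int_0^\infty u^n\,\mathbb E_t[F]\,dt,\tag{A1}
$$

where under $\mathbb E_t$ the $g_k$ are independent Gaussian vectors with covariance $M$.

**Proof of Lemma 1.** Take $n=D$. The unnormalized state of $a$ has entries $g_k^\dagger\rho g_l$. Its conditional mean linear entropy is

$$
\frac1D\,\mathbb E\Bigl[\frac1Z\sum_{k\ne l}\bigl\{(g_k^\dagger\rho g_k)(g_l^\dagger\rho g_l)-|g_k^\dagger\rho g_l|^2\bigr\}\Bigr]
=(D-1)\int_0^\infty u^D\tau\Bigl(\tau-\frac{\tau_2}{\tau}\Bigr)dt .
$$

Since $\tau_3\le\tau_2^{3/2}$,

$$
\Bigl(\tau-\frac{\tau_2}\tau\Bigr)'=-\tau_2+\frac{2\tau_3}\tau-\frac{\tau_2^2}{\tau^2}\le-\tau_2\Bigl(1-\frac{\sqrt{\tau_2}}\tau\Bigr)^2\le0 .
$$

The factor $\tau-\tau_2/\tau$ is therefore at most its initial value $1-\operatorname{Tr}\rho^2$. Together with $\int_0^\infty u^D\tau\,dt=1/D$, this gives Eq. (6). ∎

**Proof of Lemma 2.** Fix the state $\rho_{ab}$, and let $F_a,F_b$ swap two copies of the respective legs. Apply the Gaussian measurement to $a$, working on the support of $\rho_a$, and put $z=g^\dagger\rho_ag$. The mean linear entropy left on $b$ is $\operatorname{Tr}JR$, where

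$$
R=\operatorname{Tr}_{bb'}\bigl[(1-F_b)\rho_{ab}^{\otimes2}\bigr]\ge0,\qquad J=\mathbb E\bigl[(gg^\dagger)^{\otimes2}/z\bigr].
$$

The operator $J$ is supported on the symmetric subspace. Choose an eigenbasis of $\rho_a$. By phase invariance, $J$ is diagonal in the basis $|ii\rangle$, $(|ij\rangle+|ji\rangle)/\sqrt2$. Since $\mathbb Ez=1$, Cauchy–Schwarz bounds its entries by

$$
\mathbb E\frac{|g_i|^4}{z}\ge\bigl(\mathbb E|g_i|^2\bigr)^2=1,\qquad
2\,\mathbb E\frac{|g_ig_j|^2}{z}\ge2\bigl(\mathbb E|g_ig_j|\bigr)^2=\frac{\pi^2}8>1 .
$$

Thus $J\ge(1+F_a)/2$, and

$$
\operatorname{Tr}JR\ge\tfrac12\bigl(1+\operatorname{Tr}\rho_a^2-\operatorname{Tr}\rho_b^2-\operatorname{Tr}\rho_{ab}^2\bigr).
$$

Add the same inequality with $a$ and $b$ exchanged. The right-hand sides sum to $1-\operatorname{Tr}\rho_{ab}^2$. Averaging over the network and using fact (ii) gives Eq. (7). ∎

## Appendix B. Deletion-contraction coefficient

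We prove Lemma 3 in the notation of Appendix A.

**Reduction to quadratic forms.** Let $\Lambda(W)$ be the partial trace of $W|\phi\rangle\langle\phi|$ over all legs outside $B$, and put $\sigma=\Lambda(1)$. The state of $B$ is $\Lambda(W)/Z$, and its Born mean is $\sigma$. Its conditional mean purity is therefore

$$
\operatorname{Tr}\sigma^2+\frac1n\,\mathbb E\,\frac{\operatorname{Tr}\bigl[(\Lambda(W)-Z\sigma)^2\bigr]}{Z}.
$$

The first term is the purity of $B$ in $G/a$.

Expand $\Lambda(W)-Z\sigma$ in an orthonormal Hermitian basis. Each coefficient is a real linear function of $W$ that vanishes at $W=1$. It thus equals $\operatorname{Tr}OW$ for some traceless Hermitian $O$. Since $1-p_D=3/(2D+1)$, it suffices to show that

$$
(2D+1)V_D\le3V_1,\qquad V_n=\frac1n\,\mathbb E\,\frac{(\operatorname{Tr}OW)^2}{Z}.\tag{B1}
$$

**Integral representation.** Put $Y=M^{1/2}OM^{1/2}$ and $m=\operatorname{Tr}Y$. Then $Y'=-(XY+YX)/2$, and Eq. (A1) gives

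$$
V_n=\int_0^\infty u^n\bigl(nm^2+\operatorname{Tr}Y^2\bigr)dt .
$$

Integrate the first term by parts, using $nu^n=-(u^n)'/\tau$. The boundary terms vanish, because $m(0)=\operatorname{Tr}O=0$ and $m^2/\tau$ tends to zero as $t\to\infty$. Moreover,

$$
\Bigl(\frac{m^2}\tau\Bigr)'=-\frac{2m}\tau\operatorname{Tr}XY+\frac{m^2\tau_2}{\tau^2}.
$$

The terms combine into a square:

$$
V_n=\int_0^\infty u^n\operatorname{Tr}\Delta^2\,dt,\qquad \Delta=Y-\frac m\tau X .\tag{B2}
$$

The matrix $\Delta$ is traceless and independent of $n$. It satisfies

$$
\Delta'=-\tfrac12(X\Delta+\Delta X)-(m/\tau)'X .
$$

Taking the trace gives $(m/\tau)'=-\operatorname{Tr}(X\Delta)/\tau$. In terms of the density matrix $\xi=X/\tau$, it follows that

$$
(\operatorname{Tr}\Delta^2)'=-2\tau\,\nu,\qquad \nu=\operatorname{Tr}\xi\Delta^2-(\operatorname{Tr}\xi\Delta)^2 .\tag{B3}
$$

**Variance bound.** We claim that

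$$
\nu\le\Bigl(\frac14+\frac12\operatorname{Tr}\xi^2\Bigr)\operatorname{Tr}\Delta^2 .\tag{B4}
$$

This is trivial in dimension one. Otherwise diagonalize $\Delta$, with eigenvalues $d_i$. Let $q_1\ge q_2\ge\cdots$ be the diagonal entries of $\xi$ in this basis, and put $r_i=d_i-\sum_jq_jd_j$. Then $\sum_iq_ir_i=0$ and $\nu=\sum_iq_ir_i^2$.

Cauchy–Schwarz applied to $q_1r_1=-\sum_{i\ge2}q_ir_i$ gives $q_1^2r_1^2\le(1-q_1)(\nu-q_1r_1^2)$. Equivalently, $q_1r_1^2\le(1-q_1)\nu$. Hence

$$
\sum_iq_i^2r_i^2\le q_2\nu+(q_1-q_2)q_1r_1^2\le\bigl[q_1(1-q_1)+q_1q_2\bigr]\nu\le\Bigl(\frac14+\frac12\operatorname{Tr}\xi^2\Bigr)\nu .
$$

On the other hand, $\nu=\sum_iq_ir_id_i$, so $\nu^2\le\bigl(\sum_iq_i^2r_i^2\bigr)\operatorname{Tr}\Delta^2$. These two bounds give Eq. (B4).

**Monotonicity.** Define $h=\operatorname{Tr}\Delta^2/(\tau\sqrt u)$. The logarithmic derivative of $1/(\tau\sqrt u)$ is $\tau(\operatorname{Tr}\xi^2+\frac12)$. Equations (B3) and (B4) therefore give $h'\ge0$.

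Change variables to $s=-\log u$, for which $ds=\tau\,dt$, and regard $h$ as a nondecreasing function of $s$. Equation (B2) becomes

$$
\Bigl(n+\frac12\Bigr)V_n=\Bigl(n+\frac12\Bigr)\int_0^\infty e^{-(n+1/2)s}h(s)\,ds=\int_0^\infty e^{-s}\,h\Bigl(\frac{s}{n+1/2}\Bigr)ds .
$$

The last expression is nonincreasing in $n$. This proves Eq. (B1) and Lemma 3. ∎

## Appendix C. Vertex inequality for $0\le Q\le1$

We prove Lemma 4. Fix the unnormalized vector $\Phi$ of $G^v$, and let $\sigma$ be its normalized reduced state on $AB$. Then $\Psi=\|\Phi\|\psi$, where $\psi$ is a Gaussian vector with covariance $\sigma$. Put $z=\|\psi\|^2$ and $U=\operatorname{Tr}[(\operatorname{Tr}_B\psi\psi^\dagger)^2]$. By Eq. (1),

$$
P_G(A)=\frac{\mathbb E_\Phi\bigl[\|\Phi\|^{2Q}\,\mathbb E_\psi(z^{Q-2}U)\bigr]}{\mathbb E_\Phi\bigl[\|\Phi\|^{2Q}\,\mathbb E_\psi z^Q\bigr]} .\tag{C1}
$$

The weight $e^{-tz}$ changes the covariance to $\sigma_t=\sigma(1+t\sigma)^{-1}\le\sigma$. Partial traces preserve this order, and $\operatorname{Tr}X^2$ is increasing on positive matrices. Wick's theorem therefore gives

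$$
\mathbb E_\psi[e^{-tz}U]=\mathbb E_\psi[e^{-tz}]\bigl(\operatorname{Tr}\sigma_{t,A}^2+\operatorname{Tr}\sigma_{t,B}^2\bigr)\le\mathbb E_\psi[e^{-tz}]\bigl(\operatorname{Tr}\sigma_A^2+\operatorname{Tr}\sigma_B^2\bigr).
$$

Integration against $t^{1-Q}dt/\Gamma(2-Q)$ yields

$$
\mathbb E_\psi[z^{Q-2}U]\le\mathbb E_\psi[z^{Q-2}]\bigl(\operatorname{Tr}\sigma_A^2+\operatorname{Tr}\sigma_B^2\bigr).\tag{C2}
$$

In $G^v$, the $k$ legs at $v$ are maximally entangled with new legs. Hence $\sigma$ has a maximally mixed tensor factor of dimension $n=D^k$. It follows that $z$ is a convex combination of variables $\gamma_i/n$, where each $\gamma_i$ has the Gamma distribution of shape $n$ and unit scale.

For $0\le Q\le1$, the function $z^{Q-2}$ is convex and $z^Q$ is concave. Thus

$$
\mathbb E_\psi z^{Q-2}\le n^{2-Q}\frac{\Gamma(n+Q-2)}{\Gamma(n)},\qquad
\mathbb E_\psi z^Q\ge n^{-Q}\frac{\Gamma(n+Q)}{\Gamma(n)} .
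$$

Both bounds are independent of $\Phi$, and their ratio is

$$
\frac{n^2}{(n+Q-1)(n+Q-2)}\le\kappa_n .
$$

Inserting them and Eq. (C2) into Eq. (C1) gives Eq. (9). ∎
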